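\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumitem}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\Sreg{\Sigma_{\rm reg}}
\DeclareMathOperator{\spec}{spec}
\newcommand\ess{\spec_{\rm ess}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\newenvironment{proof}{\noindent{\sl Proof. }}{\hspace*{\fill}$\Box$\par\vspace{2ex}}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}

\begin{document}

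\title{Essential spectra of sub-Dirac operators\\ on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the essential spectrum of sub-Dirac operators for generic distributions on an arbitrary closed manifold. It equals $\{0\}$ if the distribution is fat and is the whole real line otherwise, for every metric, spin structure and connection. For bracket-generating distributions of rank two we determine it without any genericity assumption. As a consequence, the Kohn Laplacian of a closed three-dimensional CR manifold of finite type that is not pseudoconvex has spectrum $[0,\infty)$.
\end{abstract}

\centerline{\textbf{MSC:} 53C17 (35P05, 58J50, 32W10)}

\section{Introduction}

On a closed manifold, the sub-Laplacian of a bracket-generating distribution $\cH$ has compact resolvent \cite{H1}. Its first-order companion is the sub-Dirac operator $D=\sum_j s_j\cdot\nabla^S_{s_j}$, where $s_1,\dots,s_d$ is an orthonormal frame of $\cH$. Besides the metric on $\cH$, this operator involves a spin structure and a connection. Kath and Ungermann \cite{KU} asked what its spectrum looks like and how it varies with these data.

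Most computations so far rely on symmetry. For a class of nilmanifolds, \cite{KU} provides a basis of eigenspinors, together with examples in which eigenvalues accumulate or have infinite multiplicity. Hasselmann \cite{Ha} treated further nilmanifolds and showed that horizontal Dirac operators on Carnot manifolds are never hypoelliptic. Examples with integrable distributions appear in \cite{PR}.

Without symmetry, the best understood case is that of CR manifolds. There one has the Kohn-Dirac operators of \cite{Pe,Le} and the operator $\bar\partial_b+\bar\partial_b^*$, whose square is the Kohn Laplacian $\Box_b$. The non-zero spectrum of $\Box_b$ is discrete if the Levi form is non-degenerate. This is due to Burns and Epstein \cite{BE} in dimension three and to Hsiao and Marinescu \cite{HM} in general. Fu \cite{Fu} showed that, for boundaries of domains in $\CC^N$, the bottom of the essential spectrum detects pseudoconvexity.

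In this paper we answer the questions of \cite{KU} for the essential spectrum of generic structures. Recall that $\cH$ is called fat if the form $\lambda([\cdot,\cdot])$ on $\cH_x$ is non-degenerate for every non-zero covector $\lambda$ annihilating $\cH_x$. Our main result, Theorem~\ref{Tmain}, says that for a generic distribution of rank $2\le d<\dim M$ on a closed connected manifold $M$, every sub-Dirac operator satisfies
\[
\ess(D)=\begin{cases}\{0\}&\text{if $\cH$ is fat,}\\ \RR&\text{otherwise.}\end{cases}
\]
Here generic means open and dense if $d$ is even, and residual if $d$ is odd. Thus the metric, the spin structure and the connection have no influence on the essential spectrum. Fat distributions are rare: they are either contact distributions or have rank divisible by four. In all other generic cases the spectrum fills the real line. We study the spectrum as a set and do not address its decomposition into point and continuous parts.

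The theorem follows from criteria that apply to individual distributions. In even rank, the spectrum is $\RR$ as soon as the Pfaffian of the Levi form changes sign in a way that is of finite type. In odd rank, a gap of length $\ell$ forces almost all regular abnormal extremals to be closed and of length at most $2\pi/\ell$. Abnormal curves are known to influence the sub-Laplacian at high energy \cite{M1,Sa}; here they govern the spectrum at every energy. We also show that the essential spectrum is never empty, and that in odd rank its gaps always have bounded length, in analogy with the Vafa--Witten bound \cite{VW}.

Our approach is to pass to the Calkin algebra, as Helton \cite{He} did for elliptic operators. There $D$ becomes an operator $D_\infty$ on a module over the functions on the annihilator of $\cH$. An inequality of Melin type \cite{Me} lets us compute the commutators of $D_\infty$ with these functions. In odd rank $D_\infty$ generates the abnormal flow. In even rank the commutators vanish, by an argument with defect measures in the spirit of \cite{Ge,Ta}. A spectral gap would then give rise to Toeplitz operators similar to those of \cite{Bo}, and their index would have to be both zero and non-zero.

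Finally, we discuss examples. We settle all bracket-generating distributions of rank two, apply the results to Kohn Laplacians, and return to the nilmanifolds of \cite{KU}. Products show that genericity cannot be dropped from the main theorem.

\section{Sub-Dirac operators}

\subsection{Definitions}

Throughout, $M$ is a closed connected manifold of dimension $n$ with a smooth positive density, $\cH\subset TM$ is an oriented distribution of rank $d$ with $2\le d<n$, and $g$ is a metric on $\cH$. We assume $\cH$ to be bracket-generating only where we say so.

Let $S\ne0$ be a hermitian vector bundle with a skew-hermitian Clifford multiplication by $\cH$. Put $\gamma(X)=iX\cdot{}$, so that $\gamma(X)$ is hermitian and $\gamma(X)^2=|X|^2$. For a positive local orthonormal frame $s_1,\dots,s_d$ we write
\[
\gamma_j=\gamma(s_j),\qquad \chi=i^p\gamma_1\cdots\gamma_d,\qquad p=\lfloor d/2\rfloor .
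\]
Then $\chi$ is a globally defined hermitian involution. If $d$ is even, its eigenbundles are denoted by $S^\pm$. If $d$ is odd, we require $\chi=\pm1$ and choose the orientation so that $\chi=1$.

By a \emph{sub-Dirac operator} we mean a formally self-adjoint first-order differential operator $D$ on $S$ with principal symbol
\[
\sigma_D(\lambda)=\sum_j\lambda(s_j)\gamma_j
\]
that anticommutes with $\chi$ if $d$ is even. This includes the symmetric operators of \cite{KU} for all spin structures and connections, as well as their twisted and ${\rm Spin}^c$ versions. By Friedrichs' mollifier lemma, $D$ is essentially self-adjoint and its closure, again called $D$, has domain $\{u\in L^2: Du\in L^2\}$.

Locally there is a unitary trivialisation of $S$ in which the $\gamma_j$ are constant. In it, $D$ differs by a bundle endomorphism from
\[
D_0=\sum_j\gamma_jP_j,\qquad P_j=-i\big(s_j+\tfrac12{\rm div}\,s_j\big).
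\]
For compactly supported smooth $u$ we have
\begin{equation}\label{Esq}
\|D_0u\|^2=\sum_j\|P_ju\|^2-\sum_{j<l}\big(i\gamma_j\gamma_l\,i[P_j,P_l]u,u\big),
\end{equation}
and $i[P_j,P_l]$ has principal symbol $\lambda([s_j,s_l])$.

\subsection{The Levi form}

Let $\cH^\perp$ be the set of non-zero covectors annihilating $\cH$. Let $\Sigma$ be its image in the bundle $S^*M$ of rays in $T^*M$. This is a closed manifold of dimension $m=2n-1-d$. We identify $S^*M$ with the unit sphere bundle of an auxiliary metric, and functions on it with homogeneous functions of degree zero.

For a vector field $X$, let $\vec X$ be the Hamiltonian field of $h_X(\lambda)=\lambda(X)$. It descends to $S^*M$ and satisfies $\vec Xh_Y=h_{[X,Y]}$. If $\lambda\in\cH^\perp_x$ and $X$ is a section of $\cH$, then $\vec X(\lambda)$ depends only on $X(x)$. The \emph{Levi form} at $\lambda$ is the 2-form $\omega_\lambda(X,Y)=\lambda([X,Y])$ on $\cH_x$. The vector $\vec X(\lambda)$ is tangent to $\cH^\perp$ if and only if $X\in\ker\omega_\lambda$. These tangent vectors form the kernel of the restriction $\Omega$ of the symplectic form to $\cH^\perp$. Curves tangent to this kernel are the \emph{abnormal extremals}.

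For $\lambda\in\Sigma$ choose an orthonormal basis $e_1,\dots,e_d$ of $\cH_x$ such that
\[
\omega_\lambda=\sum_{r=1}^p\mu_r\,e^{2r-1}\wedge e^{2r},\qquad\mu_1\ge\dots\ge\mu_p\ge0 .
\]
The $I_r=i\gamma(e_{2r-1})\gamma(e_{2r})$ are commuting hermitian involutions. Put
\[
q(\lambda)=\sum_r\mu_r(1-I_r)=\sum_r\mu_r-\sum_{j<l}\omega_\lambda(s_j,s_l)\,i\gamma_j\gamma_l,\qquad K_\lambda=\ker q(\lambda).
\]
Then $q\ge0$ is continuous, and $K_\lambda$ is the subspace on which $I_r=1$ for all $r$ with $\mu_r>0$. If $\pr_k$ is the projection onto the subspace where $I_1=\dots=I_k=1$, then
\begin{equation}\label{Epr}
\pr_k\gamma(e_j)\pr_k=0\quad(j\le 2k),\qquad [\pr_k,\gamma(e_j)]=0\quad(j>2k).
\end{equation}

If $d$ is even, let $\Pf(\lambda)$ be the Pfaffian of $\omega_\lambda$ in a positive orthonormal basis. Then
\begin{equation}\label{Echi}
\chi=\sgn\Pf(\lambda)\ \text{ on }K_\lambda\qquad\text{whenever }\Pf(\lambda)\ne0 .
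\end{equation}
The distribution is fat if and only if $d$ is even and $\Pf$ has no zero.

If $d$ is odd, let $\Sreg\subset\Sigma$ be the open set where $\dim\ker\omega_\lambda=1$. For $\lambda\in\Sreg$ let $Z_\lambda=\pm e_d$ be such that $e_1,\dots,e_{2p},Z_\lambda$ is positive. Then $\gamma(Z_\lambda)=\chi=1$ on $K_\lambda$. The vectors $\vec Z_\lambda(\lambda)$ define a smooth vector field $\vec Z$ on $\Sreg$ and on the cone over it. We call its local flow $\phi_t$ the \emph{abnormal flow}. The time $t$ is the arc length of the projected curve in $M$.

\subsection{Sub-Dirac operators modulo compact operators}

Let $\cQ$ be the Calkin algebra of $L^2(S)$, and write $[A]$ for the class of a bounded operator $A$. We fix a faithful unital representation of $\cQ$ on a Hilbert space $\cL$. The class of a classical pseudodifferential operator of order zero is determined by its principal symbol. This yields a $*$-homomorphism $C(S^*M,\End S)\to\cQ$, which we suppress from the notation.

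Let $\cE\subset\cL$ be the closed span of the ranges of all $[f(D)]$, $f\in C_0(\RR)$. There is a unique self-adjoint operator $D_\infty$ on $\cE$ with $[f(D)]=f(D_\infty)\oplus0$ for these $f$. With $R=(D+i)^{-1}$, its domain is $[R]\cL$. Since $f(D)$ is compact exactly when $f$ vanishes on $\ess(D)$, we have
\[
\spec(D_\infty)=\ess(D).
\]
If $d$ is even, then $\chi$ preserves $\cE$ and anticommutes with $D_\infty$. We write $\cE^\pm$ for its eigenspaces.

\begin{lm}\label{Lmod}
Let $b\in C(S^*M,\End S)$ and $a\in C^\infty(S^*M)$.
\begin{enumerate}
\item If $b$ vanishes on $\Sigma$, then $b\,\cE=0$.
\item The function $a$ preserves $\cE$, $\cE^\perp$ and $\dom D_\infty$. For $\ph,\psi\in\dom D_\infty$,
\begin{equation}\label{Ecom}
i(a\ph,D_\infty\psi)-i(aD_\infty\ph,\psi)=(\delta(a)\ph,\psi),\qquad\delta(a):=\sum_j(\vec s_ja)\,\gamma_j\ \text{ on }\Sigma .
\end{equation}
\item If $b(\lambda)K_\lambda=0$ for all $\lambda\in\Sigma$, then $b\,\cE=0$.
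\end{enumerate}
\end{lm}

By (i), a continuous section $b$ given only over $\Sigma$ defines a map $\cE\to\cL$ of norm at most $\sup|b|$. In particular, $C(\Sigma)$ acts on $\cE$. For open $O\subset\Sigma$ we denote the closure of $C_0(O)\cE$ by $\cE_O$.

\vspace{1ex}
\begin{proof}
(i) We may assume that $b$ is smooth and vanishes near $\Sigma$. As $\sigma_D$ is invertible off $\Sigma$, we have $b=[BD]$ for an operator $B$ of order $-1$. Then $BDR$ is compact.

(ii) Let $A$ have order zero and principal symbol $a$. Then $[D,A]$ has order zero, so $A$ preserves $\dom D$. The principal symbol of $i[D,A]$ equals $\delta(a)$ on $\Sigma$, because the subprincipal symbol of $A$ enters only through its commutator with $\sigma_D$, which vanishes there. All assertions follow from the identity $AR=RA+R[D,A]R$, read in $\cQ$ and applied to $a$ and $\bar a$.

(iii) We work in a local trivialisation. Let $J$ be a constant real skew $d\times d$ matrix with $\|J\|\le1$. Since $iJ$ is hermitian,
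\[
\sum_j\|P_ju\|^2\ge\sum_{j,l}iJ_{jl}(P_lu,P_ju)=\sum_{j<l}J_{jl}\big(i[P_j,P_l]u,u\big).
\]
With (\ref{Esq}) this gives $\|D_0u\|^2\ge(Q_Ju,u)$, where $Q_J$ is a first-order operator with principal symbol
\[
q_J(\lambda)=\sum_{j<l}(J_{jl}-i\gamma_j\gamma_l)\,\lambda([s_j,s_l]).
\]
Let $B$ be of order $-1/2$, with kernel supported in the chart and with real scalar principal symbol $a|\lambda|^{-1/2}$. Then $D_0B-BD$ has order $-1/2$, so $C=D_0BR$ is compact. We have $R^*B^*Q_JBR\le C^*C$. Passing to $\cQ$, we get $(a^2q_J\ph,\ph)\le0$ for all $\ph\in\cE$.

At a given point of $\Sigma$, the choice $J=\sum_re^{2r-1}\wedge e^{2r}$ gives $q_J=q$. Hence for $\eps>0$ there are finitely many pairs $(a_\nu,J_\nu)$ with $\sum a_\nu^2=1$ and $a_\nu^2q_{J_\nu}\ge a_\nu^2(q-\eps)$ on $\Sigma$. Summing, we find $(q\ph,\ph)\le\eps\|\ph\|^2$, and therefore $(q\ph,\ph)=0$. By compactness, for every $\eps>0$ there is $C_\eps$ with $b^*b\le\eps+C_\eps q$ on $\Sigma$. Thus $b\ph=0$.
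\end{proof}

We call a continuous function $f:\RR\to\RR$ \emph{normalising} if $f(x)\to\pm1$ for $x\to\pm\infty$ and if, for even $d$, it is odd. Let $\rho=|\sigma_D|$. This is a continuous function on $S^*M$ with zero set $\Sigma$.

\begin{lm}\label{LF}
Let $f$ be normalising and $F=[f(D)]$. Then $F$ preserves $\cE$ and equals $f(D_\infty)$ there. On $\cE^\perp$ it is an involution commuting with $C(S^*M)$. Moreover, $\rho F=F\rho=\sigma_D$.
\end{lm}
\begin{proof}
The first assertion is clear, and $F^2=1$ on $\cE^\perp$ since $f^2-1\in C_0(\RR)$. For the rest we use a standard estimate, compare \cite{BJ}. Put
\[
f_t(x)=\frac2\pi\arctan\frac xt=\frac1\pi\int_t^\infty\big((x+is)^{-1}+(x-is)^{-1}\big)\,ds .
\]
If $D_1,D_2$ are self-adjoint and $B$ is bounded with $B\dom D_2\subset\dom D_1$, the resolvent identity gives
\begin{equation}\label{EBJ}
\|f_t(D_1)B-Bf_t(D_2)\|\le t^{-1}\|D_1B-BD_2\| .
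\end{equation}
On $\cE^\perp$ we have $F=[f_t(D)]$ for all $t>0$. Taking $D_1=D_2=D$ and $t\to\infty$, we see that $F$ commutes with scalar symbols on $\cE^\perp$.

Now let $a$ be smooth and supported off $\Sigma$, and let $B$ have symbol $b=a(1\pm\sigma_D/\rho)$. Choose a self-adjoint first-order operator $\Lambda$ whose principal symbol is scalar, positive and equal to $\rho$ on $\supp a$. Then $DB\mp B\Lambda$ has order zero and $[f_t(\pm\Lambda)]=\pm1$. By Lemma~\ref{Lmod}(i), $b\cL\subset\cE^\perp$. So (\ref{EBJ}) gives $Fb=\pm b$. Adding the two cases yields $Fa=a\sigma_D/\rho$. Approximating $\rho$ uniformly by such functions $a$, we obtain $F\rho=\sigma_D$, and by taking adjoints $\rho F=\sigma_D$.
\end{proof}

\section{The essential spectrum}

\subsection{An index obstruction}

If $d$ is even, then $m$ is odd. In this case let $\tau_1,\dots,\tau_m$ be anticommuting hermitian involutions acting irreducibly on a space $\Delta$, and put $\tau_0=1$. If $d$ is odd, let $\tau_0,\dots,\tau_m$ be such involutions. In both cases the $2n-1$ involutions
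\begin{equation}\label{EGam}
\gamma_1\otimes\tau_0,\ \dots,\ \gamma_d\otimes\tau_0,\ \chi\otimes\tau_1,\ \dots,\ \chi\otimes\tau_m
\end{equation}
anticommute, and their product is a scalar.

Let $V=(V_0,\dots,V_m)$ consist of self-adjoint elements of $\cQ$ that commute with each other and with $\chi$. Let $F\in\cQ$ be self-adjoint and, if $d$ is even, anticommute with $\chi$. We define
\[
T(V,F)=V_0\otimes1+iF\otimes\tau_0+i\sum_{j=1}^mV_j\chi\otimes\tau_j,\qquad\kappa(V,F)=\sum_{j=0}^m\|[F,V_j]\| .
\]
Multiplying out shows that $T=T(V,F)$ satisfies
\begin{equation}\label{ETT}
T^*T,\ TT^*\ \ge\ |V|^2+F^2-\kappa(V,F),\qquad |V|^2:=\sum_jV_j^2 .
\end{equation}
The same holds on any subspace of $\cL$ that reduces $V$, $F$ and $\chi$, with $\kappa$ computed on that subspace. An invertible element of $\cQ\otimes\End\Delta$ has a Fredholm index, which is constant along norm continuous paths.

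Put $o=(1,0,\dots,0)\in\RR^{m+1}$. A \emph{Bott map in} an open set $O\subset\Sigma$ is a smooth map $v:S^*M\to\RR^{m+1}$ such that $v|_\Sigma$ has the following properties. It takes values in the unit sphere $S^m$, it equals $o$ outside a closed coordinate ball in $O$, and it takes the value $-o$ at exactly one point, where it is a local diffeomorphism. Every non-empty open set carries such a map.

\begin{prop}\label{Pind}
Let $v$ be a Bott map, $f$ normalising and $F=[f(D)]$. If $\kappa(v,F)<1$, then $T(v,F)$ is invertible and has non-zero index.
\end{prop}
\begin{proof}
Put $F_s=(1-s+s\rho)F$ for $0\le s\le1$. On $\cE$ we have $|v|^2=1$ and $F_s=(1-s)F$. On $\cE^\perp$ the commutators $[F_s,v_j]$ vanish, and $|v|^2+F_s^2$ is given by the strictly positive function $|v|^2+(1-s+s\rho)^2$. By (\ref{ETT}) all $T(v,F_s)$ are invertible. By Lemma~\ref{LF}, $T(v,F_1)$ is the symbol $\mathsf t=T(v,\sigma_D)$.

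The eigenvalues of $\mathsf t$ are of the form $v_0\pm i(\rho^2+v_1^2+\dots+v_m^2)^{1/2}$. They lie in $(-\infty,0]$ only at the point $\lambda_0\in\Sigma$ where $v=-o$. Let $U$ be a small ball around $\lambda_0$ in $S^*M$, and let $\eta\in C_c^\infty(U,[0,1])$ equal $1$ near $\lambda_0$. The segment from $\mathsf t$ to $\mathsf t'=\eta\mathsf t+1-\eta$ consists of invertible symbols. Outside $U$ we have $\mathsf t'=1$. On $U$,
\[
\mathsf t'=w_0+i\sum_{k=1}^{2n-1}w_k\Gamma_k,\qquad w=\eta\,(v_0,h_{s_1},\dots,h_{s_d},v_1,\dots,v_m)+(1-\eta)(1,0,\dots,0),
\]
where the $\Gamma_k$ are the constant matrices (\ref{EGam}). The map $w/|w|:\overline U/\partial U\to S^{2n-1}$ takes the value $(-1,0,\dots,0)$ only at $\lambda_0$, where $w_1,\dots,w_{2n-1}$ are local coordinates. So it has degree $\pm1$.

Since their product is scalar, the $\Gamma_k$ form $r\ge1$ copies of one irreducible Clifford system. For an irreducible system, $w\mapsto w_0+i\sum w_k\Gamma_k$ generates $\pi_{2n-1}({\rm GL}(\infty,\CC))\cong\ZZ$, see \cite{ABS}. By the Atiyah--Singer theorem \cite{AS}, the index of a symbol that equals $1$ outside a ball in $S^*M$ is, up to sign, its class in this group. Hence the index is $\pm r$.
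\end{proof}

\begin{theo}\label{Tall}
Let $D$ be any sub-Dirac operator.
\begin{enumerate}
\item $\cE_O\ne0$ for every non-empty open $O\subset\Sigma$. In particular, $\ess(D)\neq\emptyset$.
\item If $d$ is odd, there is a constant $\ell$, depending only on $(M,\cH,g)$, such that $\dist(E,\ess(D))\le\ell$ for all $E\in\RR$.
\end{enumerate}
\end{theo}
\begin{proof}
For a Bott map $v$ put $v^s=(1-s)v+so$. The element $T(o,F)$ is the class of the invertible operator $1+if(D)\otimes\tau_0$, so it has index zero. By Proposition~\ref{Pind}, if $\kappa(v,F)<1$, then the $T(v^s,F)$, $0\le s\le1$, cannot all be invertible.

(i) Suppose $\cE_O=0$, and let $v$ be a Bott map in $O$. Then $v^s=o$ on $\cE$, while $F^2=1$ on $\cE^\perp$. Also $\kappa(v^s,F)=0$. By (\ref{ETT}) all $T(v^s,F)$ are invertible, a contradiction.

(ii) Fix a Bott map $v$ and put $\ell=\sum_j\sup_\Sigma|\delta(v_j)|$. This number does not depend on $S$ or $D$. Suppose $r=\dist(E,\ess(D))>\ell$. Choose a normalising $f$ with $f(x)=\sgn(x-E)$ on $\ess(D)$, so that $F^2=1$. From $\sgn x=\frac1\pi\int_0^\infty((x+is)^{-1}+(x-is)^{-1})\,ds$ we get
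\[
\|[F,v_j]\|\le\frac2\pi\int_0^\infty\frac{\|[D_\infty,v_j]\|}{r^2+s^2}\,ds\le\frac1r\sup_\Sigma|\delta(v_j)| .
\]
Thus $\kappa(v^s,F)<1$, and again all $T(v^s,F)$ are invertible.
\end{proof}

For the rest of this subsection let $d$ be even. Lemma~\ref{Lmod}(iii) and (\ref{Echi}) imply
\begin{equation}\label{Esep}
c\,\cE^\pm=0\qquad\text{for all }c\in C_0(\{\mp\Pf>0\}).
\end{equation}
So the two chiralities live over different parts of $\Sigma$. The next proposition plays this off against the index.

\begin{prop}\label{Pobs}
Suppose that $\Pf$ takes both signs on a connected open set $O\subset\Sigma$. Then there is no normalising $f$ such that $f(D_\infty)$ commutes with $C_0(O)$ and satisfies $f(D_\infty)^3=f(D_\infty)$ on $\cE_O$.
\end{prop}
\begin{proof}
Suppose $f$ exists. Put $F=[f(D)]$ and $\Pi_\pm=\frac12(1\pm\chi)(1-F^2)\in\cQ$. The $\Pi_\pm$ vanish on $\cE^\perp$. On $\cE_O$, the operators $F^2,\Pi_+,\Pi_-$ are mutually orthogonal projections with sum $1$.

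Consider continuous maps $v:S^*M\to\RR^{m+1}$ and $v^\pm:\Sigma\to S^m$, all three equal to $o$ on $\Sigma\setminus O$, and put
\[
V=F^2v+\Pi_+v^++\Pi_-v^- .
\]
This is a tuple in $\cQ$ that depends continuously on $(v,v^+,v^-)$. The space $\cL$ is the orthogonal sum of
\[
\cE^\perp,\qquad F^2\cE_O,\qquad\cE\ominus\cE_O,\qquad\Pi_+\cE_O,\qquad\Pi_-\cE_O .
\]
These subspaces reduce $F$, $\chi$ and $V$. On them $V$ equals $v$, $v$, $o$, $v^+$ and $v^-$, respectively, and commutes with $F$. On the first two $F^2=1$, and on the other three $|V|^2=1$. By (\ref{ETT}), $T(V,F)$ is invertible.

Start with a Bott map $v$ in $O$ and $v^\pm=v|_\Sigma$. Then $V=v$, and the index is non-zero by Proposition~\ref{Pind}. Now deform $v$ linearly to $o$. As $O$ is connected, a compactly supported diffeotopy of $O$ moves a closed coordinate ball into any given non-empty open subset. So we can deform $v^\pm$ until $v^\pm-o$ is supported in $\{\mp\Pf>0\}$. Then $\Pi_\pm(v^\pm-o)=0$ by (\ref{Esep}). Hence $V=o$ and the index is zero, a contradiction.
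\end{proof}

\subsection{Distributions of even rank}

Let $d$ be even. We say that an open set $O\subset\Sigma$ is \emph{of finite type} if $\dim\ker\omega_\lambda\le2$ on $O$ and if the following holds:
\begin{quote}
For every non-empty set $C\subset O$ of zeros of $\Pf$ there are a real function $a\in C^\infty(S^*M)$ vanishing on $C$, a point $\lambda\in C$ and a vector $X\in\ker\omega_\lambda$ with $\vec Xa(\lambda)\ne0$.
\end{quote}
A \emph{Martinet point} is a point $\lambda\in\Sigma$ such that $\dim\ker\omega_\lambda=2$ and $\vec X\Pf(\lambda)\ne0$ for some $X\in\ker\omega_\lambda$. Every small neighbourhood of a Martinet point is of finite type, as one sees by taking $a=\Pf$, and $\Pf$ takes both signs on it.

\begin{lm}\label{Lcomm}
If $O$ is of finite type, then $C_0(O)$ commutes with all bounded functions of $D_\infty$.
\end{lm}
\begin{proof}
We show that (\ref{Ecom}) vanishes if $\supp a\cap\Sigma\subset O$. Since $\delta(a)$ anticommutes with $\chi$ and $\delta(a)^*=\delta(\bar a)$, we may take $\ph\in\cE^+$ and $\psi\in\cE^-$. We may also take $a\in C_c^\infty(U)$, where $U\subset S^*M$ is a small neighbourhood of a point $\lambda_0\in O$. If $\Pf(\lambda_0)\ne0$, then by (\ref{Esep}) one of $\ph,\psi$ is annihilated by $C_c(U)$, and we are done.

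Let $\Pf(\lambda_0)=0$. On $U\cap\Sigma$ the number $\mu_p$ is smaller than all other $\mu_r$. Hence the plane spanned by $e_{d-1},e_d$ and the projection $\pr=\pr_{p-1}$ depend smoothly on $\lambda$. Choose an orthonormal frame $X_\lambda,Y_\lambda$ of this plane such that $\chi=i\gamma(X)\gamma(Y)$ on the range of $\pr$. On the intersection of this range with $S^+$ we have $\gamma(Y)=-i\gamma(X)$. So (\ref{Epr}) gives
\[
\pr\delta(a)\pr=(\partial a)\,\gamma(X)\pr\quad\text{on }S^+,\qquad\partial:=\vec X-i\vec Y .
\]
The range of $\pr$ contains $K_\lambda$. By Lemma~\ref{Lmod}(iii) it follows that
\[
(\delta(a)\ph,\psi)=\int\partial a\,d\mu,
\]
where $\mu$ is the finite complex measure on $U\cap\Sigma$ defined by $\int c\,d\mu=(c\,\gamma(X)\pr\ph,\psi)$. By (\ref{Esep}), its support $C$ consists of zeros of $\Pf$.

The left side of (\ref{Ecom}) is bounded by a multiple of $\sup_\Sigma|a|$. Hence there is a second finite measure $\nu$ on $U\cap\Sigma$ with
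\[
\int\partial a\,d\mu=\int a\,d\nu\qquad\text{for all }a\in C_c^\infty(U).
\]
This identity shows that $\supp\nu\subset C$. Now let $a$ be any smooth real function vanishing on $C$. For $c\in C_c^\infty(U)$ we get
\[
\int c\,\partial a\,d\mu=\int\partial(ca)\,d\mu=\int ca\,d\nu=0 .
\]
So $\partial a=0$ on $C$, that is, $\vec Xa=\vec Ya=0$ on $C$. At points of $C$ the vectors $X,Y$ span $\ker\omega_\lambda$. As $O$ is of finite type, $C$ is empty and $\mu=0$.
\end{proof}

\begin{theo}\label{Teven}
Let $d$ be even.
\begin{enumerate}
\item If $\cH$ is fat, then $\ess(D)=\{0\}$.
\item If $\Pf$ takes both signs on a connected open set $O\subset\Sigma$ of finite type, then $\cE_O$ reduces $D_\infty$ and $\spec(D_\infty|\cE_O)=\RR$. In particular, $\spec(D)=\RR$ if there is a Martinet point.
\item If $\Pf$ takes both signs on some component of $\Sigma$, then $\ess(D)$ is unbounded.
\end{enumerate}
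\end{theo}
\begin{proof}
(i) By (\ref{Echi}) and Lemma~\ref{Lmod}(iii), $\chi$ acts on $\cE$ as the locally constant function $\sgn\Pf$. By (\ref{Ecom}) a locally constant function on $\Sigma$ commutes with $D_\infty$. Since $\chi$ also anticommutes with $D_\infty$, we get $D_\infty=0$. By Theorem~\ref{Tall}, $\cE\ne0$.

(ii) By Lemma~\ref{Lcomm}, $\cE_O$ reduces $D_\infty$. The spectrum of the restriction is closed and symmetric. If it is not $\RR$, it misses an interval $[E,E+\eps]$ with $E>0$. A normalising $f$ with $f=0$ on $[0,E]$ and $f=1$ on $[E+\eps,\infty)$ then contradicts Proposition~\ref{Pobs}.

(iii) Otherwise there is a normalising $f$ with $f(D_\infty)=0$, which again contradicts Proposition~\ref{Pobs}.
\end{proof}

\subsection{Distributions of odd rank}

Let $d$ be odd. On $\Sreg$ the projection $\pr_p$ onto $K_\lambda$ is continuous, and $\pr_p\delta(a)\pr_p=(\vec Za)\pr_p$ by (\ref{Epr}). Hence Lemma~\ref{Lmod} gives
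\begin{equation}\label{Eflow}
i[D_\infty,a]=\vec Za\qquad\text{for }a\in C_c^\infty(\Sreg).
\end{equation}
Suppose that the abnormal flow exists on $\supp a$ for all times in $[0,t]$, and put $a_t=a\circ\phi_{-t}$, extended by zero. By (\ref{Eflow}), $e^{isD_\infty}a_se^{-isD_\infty}$ has derivative zero for $s\in[0,t]$, so
\begin{equation}\label{Eego}
e^{-itD_\infty}a=a_t\,e^{-itD_\infty}.
\end{equation}
By a \emph{simple arc} we mean a compact piece of a trajectory in $\Sreg$ without repeated points.

\begin{prop}\label{Parc}
If there is a simple arc of length greater than $L$, then $\dist(E,\ess(D))\le\pi/L$ for all $E\in\RR$.
\end{prop}
\begin{proof}
For some $0<\eps<L/2$ there is a flow box $(-2\eps,L+2\eps)\times B\subset\Sreg$ with coordinates $(s,y)$ in which $\vec Z=\partial_s$. By Theorem~\ref{Tall}(i) we find $a\in C_c^\infty((-\eps,0)\times B)$ and a non-zero vector $\ph\in a\cE$. By (\ref{Eego}),
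\[
\ph_t:=e^{-itD_\infty}\ph\in a_t\cE\qquad(0\le t\le L+\eps),
\]
and $a_t$ is supported in $(t-\eps,t)\times B'$ for a fixed compact $B'\subset B$. Choose $\eta\in C_c^\infty(B)$ with $\eta=1$ on $B'$. We let $\theta\in C_c^\infty(0,L)$ act on $\cE$ as the function $\theta(s)\eta(y)$.

Consider
\[
\Phi=\int_0^{L+\eps}e^{itE_0}\ph_t\,dt .
\]
If $\theta=1$ on $[L/2-\eps,L/2]$, then the continuous function $t\mapsto\theta\ph_t$ is non-zero at $t=L/2$. Its Fourier transform does not vanish identically, so we can choose $E_0\in\RR$ with $\theta\Phi\ne0$.

We have $\Phi\in\dom D_\infty$ and $(D_\infty-E_0)\Phi=i(e^{i(L+\eps)E_0}\ph_{L+\eps}-\ph_0)$. This vector is annihilated by every $\theta\in C_c^\infty(0,L)$. Hence (\ref{Eflow}) gives
\begin{equation}\label{Equasi}
(D_\infty-E_0)\theta\Phi=-i\theta'\Phi .
\end{equation}
Taking the inner product with $\Phi$, we get $(\theta'\Phi,\Phi)=0$ for all $\theta$. So the distribution $\theta\mapsto(\theta\Phi,\Phi)$ on $(0,L)$ is a constant $c$. Thus $\|\theta\Phi\|^2=c\int|\theta|^2$, and $c>0$ by the choice of $E_0$. Applying (\ref{Equasi}) to $e^{i(E-E_0)s}\theta$ yields
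\[
\dist(E,\spec D_\infty)^2\le\frac{\int|\theta'|^2}{\int|\theta|^2}.
\]
The infimum of the right side is $\pi^2/L^2$.
\end{proof}

A trajectory may run into the singular set $\Sigma\setminus\Sreg$ in finite time. However, this is exceptional.

\begin{lm}\label{Lcomplete}
For almost every $\lambda\in\Sreg$, the trajectory $\phi_t(\lambda)$ exists for all $t\ge0$.
\end{lm}
\begin{proof}
We work on $\cH^\perp$, which has dimension $2k+1$ with $k=n-p-1$, and fix a Riemannian metric on it. The function $\beta=|\Omega^k|$ is locally Lipschitz and vanishes exactly at the singular points. On the regular set let $\zeta=\langle\vec Z,\cdot\rangle/|\vec Z|^2$. The volume form $\zeta\wedge\Omega^k$ is invariant under the flow, since its contraction with $\vec Z$ is the closed form $\Omega^k$. Let $\nu$ be the corresponding measure. On compact subsets of $\cH^\perp$ its density is at most a constant times $\beta$.

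Fix $T>0$ and a compact set of regular points. Let $Y$ consist of those of its points whose trajectory ends at a time $\le T$. Since $Z$ has unit length, $\log|\lambda|$ has bounded derivative along the flow. So these trajectories stay in a compact set $Y'\subset\cH^\perp$, move with bounded speed, and converge to singular points. For small $\eps$, each of them therefore spends a time at least $\eps/C$ in $N_\eps=Y'\cap\{0<\beta<\eps\}$, with $C$ independent of $\eps$. By Fubini's theorem and invariance,
\[
\frac\eps C\,\nu(Y)\le T\nu(N_\eps)\le C'T\eps\,{\rm vol}(N_\eps).
\]
The sets $N_\eps$ decrease to the empty set as $\eps\to0$. Hence $\nu(Y)=0$.
\end{proof}

A trajectory that exists for all $t\geq0$ is either periodic or has no repeated points. Combining the last two results, we arrive at the following theorem.

\begin{theo}\label{Todd}
Let $d$ be odd. If there are arbitrarily long simple arcs, then $\spec(D)=\RR$. If $\ess(D)$ misses an open interval of length $\ell$, then almost every point of $\Sreg$ is periodic under the abnormal flow, with period at most $2\pi/\ell$.
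\end{theo}

\subsection{Generic distributions}

Let $\mathcal D_d$ be the space of oriented distributions of rank $d$ on $M$ with the $C^\infty$ topology. Given $\lambda\in\cH_x^\perp$, we can define $\cH$ near $x$ by 1-forms $\alpha_1,\dots,\alpha_{n-d}$ with $\alpha_1(x)=\lambda$. Then $\omega_\lambda=-d\alpha_1|_{\cH_x}$. If we add to $\alpha_1$ a small form that vanishes at $x$ and is supported near $x$, then $\cH_x$ stays the same. In this way $\omega_\lambda$ can be replaced by any nearby 2-form.

\begin{lm}\label{Lgeneven}
For even $d$, the distributions that are fat or have a Martinet point form an open and dense subset of $\mathcal D_d$.
\end{lm}
\begin{proof}
Fatness is an open condition. A Martinet point is a regular zero of $\Pf$, so it persists under small perturbations.

Suppose $\cH$ is not fat. After a perturbation as above, some $\omega_\lambda$ has a two-dimensional kernel, with basis $X,Y$. Choose functions $y,z$ vanishing at $x$ whose differentials restrict to the dual basis of the kernel. Add $\eps y^2dz$, cut off away from $x$, to $\alpha_1$. This does not change the 1-jet of $\cH$ at $x$, so it changes neither $\omega_\lambda$ nor $\vec X(\lambda)$. The derivative of the Levi form along $\vec X(\lambda)$ changes by $-2\eps\,dy\wedge dz$. This form is non-zero on $\ker\omega_\lambda$, and $\omega_\lambda$ has rank $d-2$. Hence $\vec X\Pf(\lambda)$ changes by a non-zero multiple of $\eps$. So $\lambda$ is a Martinet point for all small $\eps\ne0$.
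\end{proof}

In odd rank we use a theorem of Chitour, Jean and Tr\'elat \cite{CJT}. It states that, for an open and dense set of distributions of rank $d\ge2$, every non-constant singular curve has corank one. That is, two abnormal extremals over the same non-constant curve in $M$ differ by a constant factor.

\begin{lm}\label{Lgenodd}
For odd $d$, the distributions that have arbitrarily long simple arcs form a dense $G_\delta$ subset of $\mathcal D_d$.
\end{lm}
\begin{proof}
The property does not depend on $g$, so we may measure length with a fixed Riemannian metric on $M$. Having a simple arc longer than $L$ is an open condition. It remains to prove density.

After a small perturbation, $\Sreg\ne\emptyset$ and all non-constant singular curves have corank one. By Lemma~\ref{Lcomplete} some trajectory exists for all $t\ge0$. If it is not periodic, we are done. Otherwise let $T$ be its minimal period in $\Sigma$. Its lift to $\cH^\perp$ satisfies $\lambda(T)=c\lambda(0)$ for some $c>0$.

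\emph{If $c\ne1$, there are arbitrarily long simple arcs.} If not, all nearby trajectories would be periodic with bounded period. Then some power $\mathcal P^N$ of the return map of a small transversal in $\Sigma$ would be the identity near $\lambda(0)$. On the cone over this transversal, $\mathcal P^N$ would multiply each covector, and hence the Liouville form $\vartheta$, by a function whose value at $\lambda(0)$ is $c^N$. But $\vartheta(\vec Z)=0$ and $d\vartheta(\vec Z,\cdot)=0$ on $\cH^\perp$. So $\vartheta$ is preserved by return maps and does not vanish on the transversal. This forces $c=1$.

\emph{The number $c$ can be changed by an arbitrarily small perturbation.} The image $\Gamma\subset M$ of the trajectory is a finite union of embedded compact arcs. Their end points and their boundaries relative to $\Gamma$ form a nowhere dense subset of $\Gamma$. Near any other point, $\Gamma$ coincides with one of these arcs. So there is a coordinate cube that meets $\Gamma$ exactly in the $x_1$-axis and on which $\cH$ has a frame $X_1=\partial_1,X_2,\dots,X_d$.

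During one period, the trajectory passes through the cube once or twice, since its lifts of the axis are proportional. If it passes twice, it is invariant under $\lambda\mapsto-\lambda$. This map has no fixed points, so it preserves the orientation of the closed trajectory. Thus both passages have the same direction, which we take to be that of $\partial_1$.

Let $\eta\ge0$ be a cut-off function in the cube that is positive at the origin. Replace $X_1$ by
\[
X_1^\eps=\partial_1+\eps\eta\sum_{j\ge2}x_j\partial_j .
\]
The distribution is unchanged at the points of $\Gamma$. Over the axis, the Hamiltonian equations of $X_1^\eps$ for a covector $\xi$ read $\dot\xi_1=0$ and $\dot\xi_j=-\eps\eta\,\xi_j$ for $j\ge2$. Our lifts have $\xi_1=0$, so they are merely rescaled and still annihilate the distribution. Hence the same closed curve in $S^*M$ is abnormal for the new distribution, and it is regular if $\eps$ is small. Each passage multiplies $c$ by $\exp(-\eps\int\eta\,dx_1)$.
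\end{proof}

Theorems~\ref{Teven} and~\ref{Todd}, together with these two lemmas, give our main result.

\begin{theo}\label{Tmain}
Let $M$ be a closed connected manifold and $2\le d<\dim M$. There is a dense $G_\delta$ subset $\mathcal G\subset\mathcal D_d$, which contains all fat distributions and is open if $d$ is even, with the following property. For every $\cH\in\mathcal G$, every metric on $\cH$ and every sub-Dirac operator $D$,
\[
\ess(D)=\{0\}\ \text{ if $\cH$ is fat},\qquad\spec(D)=\ess(D)=\RR\ \text{ otherwise}.
\]
\end{theo}

The bracket-generating distributions form an open subset of $\mathcal D_d$, so $\mathcal G$ is generic among them as well. Note also that $\Pf(-\lambda)=(-1)^p\Pf(\lambda)$ and that $\Sigma$ is connected if $n-d\ge2$. So fat distributions exist only if $d$ is even and either $n=d+1$ or $4\mid d$.

\section{Examples of essential spectra}

\subsection{Distributions of rank two}

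Here no genericity is needed. A plane field on a three-manifold is called a \emph{confoliation} if it is the kernel of a nowhere vanishing 1-form $\alpha$ such that $\alpha\wedge d\alpha$ does not change sign.

\begin{theo}\label{Ttwo}
Let $\cH$ be bracket-generating of rank two. If $\dim M=3$ and $\cH$ is a confoliation, then $\ess(D)=\{0\}$. In all other cases $\spec(D)=\RR$.
\end{theo}
\begin{proof}
We first show that $\Sigma$ is of finite type. Let $C$ be a non-empty set of zeros of $\Pf$ that violates the definition. On $C$ the kernel of the Levi form is all of $\cH$. So if $h_Y$ vanishes on $C$ and $X$ is a section of $\cH$, then $h_{[X,Y]}=\vec Xh_Y$ vanishes on $C$. By induction the points of $C$ annihilate all iterated brackets, which is impossible.

The function $\Pf$ is odd and not identically zero. If $\Sigma$ is connected, Theorem~\ref{Teven}(ii) applies. Otherwise $n=3$, $\cH=\ker\alpha$, and $\Sigma$ consists of two copies $\Sigma_\pm$ of $M$. If $\alpha\wedge d\alpha$ changes sign, then so does $\Pf$ on $\Sigma_+$, and the same theorem applies.

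In the remaining case we may assume $\pm\Pf\ge0$ on $\Sigma_\pm$. We use Kohn's microlocal estimate \cite{Ko}. Locally, $[s_1,s_2]\equiv bY$ modulo $\cH$, where $b\ge0$ and $\pm h_Y>0$ on $\Sigma_\pm$. Let $A$ be a scalar operator of order zero, with kernel supported in the chart, whose principal symbol $a$ is supported in $\{\pm h_Y>0\}$. The first-order operator $\pm A^*(-ibY)A$ has non-negative principal symbol. By the sharp G{\aa}rding inequality \cite[Theorem~18.1.14]{H2}, its real part is bounded below. For smooth sections $w$ of $S^\mp$, equation (\ref{Esq}) therefore gives
\[
\sum_j\|P_jAw\|^2\le C\big(\|D_0Aw\|^2+\|w\|^2\big)\le C'\big(\|Dw\|^2+\|w\|^2\big).
\]
H\"ormander's estimate \cite{H1} says that $\|u\|_{H^\eps}\le C(\sum_j\|P_ju\|+\|u\|)$ for some $\eps>0$. Hence $A(1\mp\chi)R$ is compact, that is, $a\,\cE^\mp=0$. Consequently $\chi$ acts on $\cE$ as the locally constant function that equals $\pm1$ on $\Sigma_\pm$. As in the proof of Theorem~\ref{Teven}(i), it follows that $\ess(D)=\{0\}$.
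\end{proof}

\subsection{Kohn Laplacians}

Let $M$ be a closed connected CR manifold of hypersurface type and dimension $2p+1$, with a hermitian metric on $T^{1,0}M$ and a smooth positive density. On the bundle of all $(0,k)$-forms, $D=\sqrt2(\bar\partial_b+\bar\partial_b^*)$ is a sub-Dirac operator of the Levi distribution $\cH$. The involution $\chi$ is the parity of the degree, up to sign. The operator $\Box_b=\frac12D^2$ is the self-adjoint Kohn Laplacian and preserves the degree.

Up to a constant factor, $\Pf$ is the determinant of the hermitian Levi form. So at a Martinet point this form has a one-dimensional complex kernel, along which its determinant has non-zero derivative.

\begin{co}\label{CKohn}
\begin{enumerate}
\item Let $\dim M=3$ and let $M$ be of finite type, that is, let $\cH$ be bracket-generating. If $M$ is pseudoconvex, the non-zero spectrum of $\Box_b$ consists of isolated eigenvalues of finite multiplicity. Otherwise $\spec(\Box_b)=[0,\infty)$, both on functions and on $(0,1)$-forms.
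\item In any dimension, suppose there is a Martinet point at which the Levi form has $k$ negative eigenvalues. Then $\spec(\Box_b)=[0,\infty)$ in each of the degrees $k$, $k+1$, $p-k-1$ and $p-k$.
\end{enumerate}
\end{co}
\begin{proof}
If a self-adjoint operator anticommutes with $\chi$, its square has the same non-zero spectrum on both eigenspaces of $\chi$. So (i) follows from Theorem~\ref{Ttwo}, since pseudoconvexity is the confoliation condition.

For (ii), let $\lambda$ be the Martinet point. Then $-\lambda$ is one as well. In a unitary frame that diagonalises the Levi form, the condition $I_r=1$ prescribes, according to the sign of the corresponding eigenvalue, whether that coframe element occurs in a monomial. Hence on a small connected neighbourhood $O$ of one of the points $\pm\lambda$, all spaces $K_{\lambda'}$ consist of forms of degrees $k$ and $k+1$. Near the other point the degrees are $p-k-1$ and $p-k$. By Lemma~\ref{Lmod}(iii), only these two degrees occur in $\cE_O$, and they are the eigenspaces of $\chi$. By Theorem~\ref{Teven}(ii), $D_\infty^2$ has spectrum $[0,\infty)$ on each of them.
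\end{proof}

The pseudoconvex half of (i) is essentially contained in Kohn's estimate and is included for comparison. The other assertions show that the discreteness theorems of \cite{BE,HM} fail at every positive energy once the signature of the Levi form changes in this way.

\subsection{Nilmanifolds and products}

Consider the examples in \cite[Section~4]{KU}. For the contact distribution on a three-dimensional Heisenberg manifold we get $\ess(D)=\{0\}$, in agreement with the computation given there. The three-step example has rank two and dimension four. By Theorem~\ref{Ttwo} its eigenvalues are dense in $\RR$.

In the five-dimensional example, $\cH$ is spanned by $e_3,e_4,b$, where $[b,e_3]=r_1e_1$ and $[b,e_4]=r_2e_2$, and $e_1,e_2$ are central. Here $\Sreg=\Sigma$. The coordinates $\xi_j=\lambda(e_j)$, $j=1,2$, are constant along the abnormal flow, and $Z_\lambda$ is proportional to $r_2\xi_2e_3-r_1\xi_1e_4$. If $\xi_1/\xi_2$ is irrational, the trajectory projects to a non-closed line in a three-torus. So $\spec(D)=\RR$ by Theorem~\ref{Todd}.

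Finally, let $D_1$ be the sub-Dirac operator of the contact distribution $\cH_1$ on a three-dimensional Heisenberg manifold $M_1$, with grading $\chi_1$. By \cite{KU}, its spectrum is a discrete set and only the eigenvalue $0$ has infinite multiplicity. On $M_1\times\RR/L\ZZ$, the distribution $\cH_1\oplus\RR\partial_s$ is bracket-generating and has the sub-Dirac operator $D=D_1-i\chi_1\partial_s$. All abnormal trajectories have period $L$. On the Fourier mode $e^{i\xi s}$ the operator equals $D_1+\xi\chi_1$. It has square $D_1^2+\xi^2$ and, by Theorem~\ref{Tall}(i) and (\ref{Esep}), essential spectrum $\{\pm\xi\}$. Therefore
\[
\ess(D)=\frac{2\pi}L\,\ZZ\qquad\text{or}\qquad\ess(D)=\frac{2\pi}L\Big(\ZZ+\frac12\Big),
\]
according to the spin structure of the circle. So the constant $2\pi$ in Theorem~\ref{Todd} is sharp, and for non-generic distributions the essential spectrum can depend on the metric and on the spin structure.

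Similarly, on $M_1\times M_1$ the product operator has square $D_1^2\otimes1+1\otimes D_1^2$, whose spectrum is a discrete set, although $\Pf$ changes sign on the connected manifold $\Sigma$. Hence the finite type condition in Theorem~\ref{Teven}(ii) cannot be omitted.

\end{document}
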